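# A short proof of the incompressible and zero-surface-tension limits for current-vortex sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under Trakhinin's stability condition, J. Zhang obtained energy estimates for current-vortex sheets in compressible ideal MHD that are uniform in the Mach number and in the surface tension, and deduced the two corresponding limits. We give a shorter, self-contained proof for the same energy. One product inequality handles the weighted commutators in the interior. An explicit correction of Alinhac's good unknowns removes the commutators from the kinematic and magnetic boundary conditions. The tangential estimates of every order then follow from one linear energy identity.

## 1 Introduction

A current-vortex sheet is an interface between two ideal plasmas which no mass crosses and to which both magnetic fields are tangent. We consider two compressible plasmas in $\mathbb T^2\times(-H,H)$, $H>10$, separated by a graph $x_3=\psi(t,x')$ that carries surface tension $\sigma$. The problem is to bound the solution independently of $\sigma$ and of the Mach number $\varepsilon$. Throughout, $0<\varepsilon,\sigma\le1$.

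### 1.1 Reformulation in flattened domains

Let $\Omega^\pm=\mathbb T^2\times\{0<\pm x_3<H\}$, $\Omega=\Omega^+\cup\Omega^-$ and $\Sigma=\{x_3=0\}$. Fix $\chi\in C_c^\infty(-H,H)$ with $\chi=1$ on $(-1,1)$ and $|\chi'|\le\frac14$. The fluid domains are parametrized by $(x',\varphi)$, where $\varphi=x_3+\chi(x_3)\psi$. A bar denotes the first two components of a vector. Put
$$J=\partial_3\varphi,\qquad N=(-\bar\nabla\varphi,1),\qquad f'=J^{-1}\partial_3f,\qquad \nabla^\varphi f=(\bar\nabla f,0)+Nf',$$
$$D=\partial_t+\bar v\cdot\bar\nabla+J^{-1}(v\cdot N-\partial_t\varphi)\partial_3,\qquad L=\bar b\cdot\bar\nabla+J^{-1}(b\cdot N)\partial_3 .$$
The velocity $v$, magnetic field $b$, pressure $p$, entropy $S$ and total pressure $q=p+\frac12|b|^2$ satisfy, in $\Omega$,
$$\begin{gathered}\rho Dv-Lb+\nabla^\varphi q=0,\qquad \kappa Dp+\nabla^\varphi\cdot v=0,\\ Db-Lv+b\,\nabla^\varphi\cdot v=0,\qquad\nabla^\varphi\cdot b=0,\qquad DS=0.\end{gathered}\tag{1.1}$$
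With $[\![f]\!]=f^+-f^-$, the boundary conditions are
$$\begin{gathered}[\![q]\!]=\sigma\bar\nabla\cdot\frac{\bar\nabla\psi}{\sqrt{1+|\bar\nabla\psi|^2}},\quad \partial_t\psi=v^\pm\cdot N,\quad b^\pm\cdot N=0\quad\text{on }\Sigma,\\ v_3=b_3=0\quad\text{on }\{x_3=\pm H\}.\end{gathered}\tag{1.2}$$

The density is $\rho=\varrho(\varepsilon^2p,S)$, and $\kappa=\partial_p\log\rho=\varepsilon^2\hat\kappa(\varepsilon^2p,S)$. The initial values of $(\varepsilon^2p,S)$ lie in a fixed compact set, near which $\varrho$ is smooth and $\varrho,\hat\kappa>0$. Constants may depend on this set and on $\varrho$, $\chi$, $H$.

Let $a=\sqrt{\rho(1+\kappa|b|^2)}$. The stability condition with margin $\delta$ is
$$\delta\le a^\pm\big|\bar b^\mp\times[\![\bar v]\!]\big|\le(1-\delta)\,|\bar b^+\times\bar b^-|\quad\text{on }\Sigma.\tag{1.3}$$

### 1.2 An overview of previous results

Trakhinin [11] found condition (1.3) through a secondary symmetrization of the MHD equations. This amounts to combining the energy with a linearized cross-helicity, as is explicit in Freistühler–Trakhinin [5]. For fixed Mach number and $\sigma=0$, solutions were constructed by Nash–Moser iteration in [2, 12] and, in two dimensions, in [8]. These works use the anisotropic spaces of Chen [3]. For incompressible sheets, Coulombel–Morando–Secchi–Trebeschi [4] proved a priori estimates from the same symmetrization and a smoothing extension of the front due to Lannes [6]. Well-posedness was proved in [10].

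In a fixed domain, Wang–Zhang [13] observed that the vorticity equations trade one normal derivative for two tangential derivatives and a factor $\varepsilon^2$. Zhang [14] used this to solve (1.1)–(1.2) uniformly in $\varepsilon$ for fixed $\sigma>0$. He then obtained uniformity in both parameters under (1.3) in [15].

### 1.3 Our goals

We reprove the uniform estimate and the double limit of [15, Theorem 1.2 and Corollary 1.3]. The original proof occupies Sections 3 and 4 of [15]. It also relies on [14, Sections 3.3–3.6] for the commutators, the surface tension, the vorticity, and a cancellation between interior and boundary integrals. We use none of those estimates. From [14] we take only the existence of solutions for fixed $\varepsilon$ and $\sigma$.

We keep four known ideas:

- Alinhac's good unknown [1];
- Trakhinin's multiplier [11];
- the recovery of the front from two non-collinear magnetic fields [11, 4, 15];
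- the vorticity structure of [13], with the weights it dictates.

Lower-order modifications of the good unknown were used for one-phase MHD by Lindblad–Zhang [7]. Ours is chosen to preserve the divergence form of the constraints.

### 1.4 Main results

Let $\omega=x_3(H^2-x_3^2)$ and $(Z_0,Z_1,Z_2,Z_3)=(\partial_t,\partial_1,\partial_2,\omega\partial_3)$. These four fields commute. Write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega^+)\times H^s(\Omega^-)$ and $H^s(\Sigma)$. The energies of [15] are
$$\begin{aligned}E={}&\sum_{l=0}^4\sum_{|\alpha|=2l}\sum_{k=0}^{4-l}\Big\|\varepsilon^{2l}\Big(Z^\alpha\partial_t^k(v,b,S),\ \kappa^{\frac{(k+\alpha_0-l-3)_+}2}Z^\alpha\partial_t^kp\Big)\Big\|_{4-k-l}^2+\sigma\sum_{l=0}^4\sum_{k=0}^{4+l}|\varepsilon^{2l}\partial_t^k\psi|_{5+l-k}^2,\\ \widetilde E={}&E+\sum_{l=0}^4\sum_{k=0}^{4+l}|\varepsilon^{2l}\partial_t^k\psi|^2_{4.5+l-k}.\end{aligned}$$
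By a solution we mean one for which the derivatives in $E$ are continuous in time with values in $L^2$. The space $H^8_*$ consists of the $f$ with $Z^\alpha\partial_3^jf\in L^2$ whenever $\alpha_0=0$ and $|\alpha|+2j\le8$.

**Theorem 1.1** (Existence for fixed $\sigma$ [14]; see [15, Theorem 1.1]). *Let $v_0,b_0,\rho_0,S_0\in H^8_*$ and $\psi_0\in H^{9.5}$ satisfy the constraints on $b$ and the compatibility conditions for (1.2) up to order seven. Assume $|[\![\bar v_0]\!]|>0$, $|\psi_0|\le1$ and $E(0)\le M$. Then (1.1)–(1.2) has a unique solution on an interval depending only on $M$ and $\sigma$. On this interval $E$ and $|\psi|_{9.5}$ are bounded.*

The normalization $|\psi_0|\le1$ only keeps the interface away from the walls, and $|\psi_0|\le2$ does this equally well.

**Theorem 1.2** (Uniform estimates). *Assume the hypotheses of Theorem 1.1, and let (1.3) hold at $t=0$ with $\delta=\delta_0$. There are $T=T(M,\delta_0)>0$ and a polynomial $P$, both independent of $\varepsilon$ and $\sigma$, such that the solution exists on $[0,T]$, satisfies (1.3) there with $\delta=\delta_0/2$, and*
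$$\sup_{0\le t\le T}\widetilde E(t)\le P(E(0))\le P(\widetilde E(0)).$$

**Corollary 1.3** (Incompressible and zero-surface-tension limits). *Let $(\varepsilon,\sigma)\to0$ along a sequence, with data satisfying the hypotheses of Theorem 1.1 for one $M$. Suppose that $(\psi_0,v_0,b_0,S_0)$ converges in $H^{4.5}\times(H^4)^3$, and that the limit satisfies (1.3) with $\delta=2\delta_0$ and $a=\sqrt{\varrho(0,S)}$. Then a subsequence of $(\psi,v,b,S)$ converges weakly-$*$ in $L^\infty(0,T;H^{4.5}\times(H^4)^3)$, and strongly in $C([0,T];H^{4.5-s}\times(H^{4-s})^3)$ for every $s>0$. The limit takes the limiting data and solves (1.1)–(1.2) with $\kappa=\sigma=0$ and $\rho=\varrho(0,S)$.*

**Remark 1.1.** We correct two slips in the setting of [15]. The formula printed there for $\omega$ contains $x_3^2$, while the text requires $\omega$ to be comparable to the distance to the boundary. We follow the text. Also, $\varrho$ is called $C^8$ there, although $\kappa$ is differentiated eight times. Both proofs use $\varrho\in C^9$.

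**Remark 1.2.** The two-dimensional case is treated in Section 5.5. The paper [15] has a second result, its Theorem 1.4, on a weaker energy for isentropic flows with a small density jump. That separate statement is not reproved here.

**List of notations.**

- $Z$ is any of the $Z_i$, and $\partial$ is any of $\partial_t,\partial_1,\partial_2,\partial_3$.
- $[W,f,g]=W(fg)-(Wf)g-f\,Wg$.
- For a vector field $f$, we write $d_f=\nabla^\varphi\cdot f$ and $\Gamma_f=\nabla^\varphi\times f$.
- $Af=(J\bar f,f\cdot N)$ is the Piola transform, so that $Jd_f=\nabla\cdot(Af)$.
- $dV=J\,dx$.

For a function $g$, and a field $f$ with $f_3=0$ on the walls,
$$\frac d{dt}\int_\Omega g\,dV=\int_\Omega(Dg+gd_v)\,dV,\qquad\int_\Omega Lg\,dV=0,\qquad\int_\Omega d_f\,dV=-\int_\Sigma[\![f\cdot N]\!].\tag{1.4}$$

## 2 Strategy of the proof

### 2.1 One norm for all five levels of the energy

A *word* $W$ is a composition of the letters $Z_0,\dots,Z_3,\partial_3$. Let $|W|$ be its length, and let $\langle W\rangle$ be its length with each $\partial_3$ counted twice. Since $[\partial_3,Z_3]=\omega'\partial_3$, reordering a word produces only shorter words with no more letters $\partial_3$. Set $\lambda_n=\varepsilon^{2(n-4)_+}$ and, at each fixed time,
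$$\|f\|_X=\sum_{\langle W\rangle\le8}\lambda_{|W|}\|Wf\|_0,\qquad\|f\|_{Y_m}=\sum_{\langle W\rangle\le m}\lambda_{|W|+1}\|Wf\|_0\quad(m=6,7),$$
$$\Psi_s=\sum_{|\alpha|\le8}\lambda_{|\alpha|}\,|\partial_{t,x'}^\alpha\psi|_s .$$
Uniformly in $\varepsilon$,
$$X\subset Y_7\subset Y_6,\qquad Z:X\to Y_7,\qquad\partial_3:X\to Y_6,\qquad\varepsilon^2Z:Y_7\to Y_6 .$$
The norm of $X$ controls four space-time derivatives in $L^2$ without weight, hence two in $L^\infty$. The norm of $Y_6$ controls three in $L^2$, hence one in $L^\infty$. The two lemmas we need about these spaces are proved in Appendix A.

Put $U=(v,b,\varepsilon p,S)$ and
$$\Lambda=\|U\|_X+\sum_{k\le3}\|\partial_t^kp\|_0+\Psi_{1/2}+\sqrt\sigma\,\Psi_1 .$$
A word of length $4+l$ has $\langle W\rangle\le8$ exactly when at least $2l$ of its letters are $Z$'s. Thus $E$ and $X$ contain the same derivatives with the same weights. The factor $\kappa^{1/2}\approx\varepsilon$ in $E$ occurs only on $\partial_t^{4+l}p$. If $W$ contains a spatial letter, then $\lambda_{|W|}\|Wq\|_0\le C\|\nabla q\|_{Y_7}$. As $p=q-\frac12|b|^2$ and $X$ is an algebra, we obtain
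$$\Lambda\le CE^{1/2}+\Psi_{1/2},\qquad\widetilde E^{1/2}\le C\big(\Lambda+\Lambda^2+\|\nabla q\|_{Y_7}\big).\tag{2.1}$$

### 2.2 The bootstrap

Assume $\Lambda\le K$ on $[0,T]$. We write $C_K$ for a polynomial in $K$, and $C_0$ for a polynomial in $\Lambda(0)$ that is independent of $K$. Both may depend on $\delta_0$. The symbol $O(\nu)$ means a function with $L^2(\Omega)$ norm at most $C_K\nu$, or a number of that size.

We take $T$ small in terms of $K$. Since $U$ and $\psi$ are Lipschitz in time, (1.3) persists with $\delta_0/2$, and $(\varepsilon^2p,S)$ stays near its initial range. Also $|\psi|\le2$, so $J\ge\frac12$. Moreover, in any norm,
$$\|g(0)\|\le C_0\ \text{ and }\ \|\partial_tg\|\le C_K\quad\Longrightarrow\quad\|g\|\le C_0\ \text{ on }[0,T].\tag{2.2}$$
The first hypothesis is automatic when $g$ has a fixed-time bound $P(\Lambda(t))$, as it will in each application. In particular, such a bound in $X$ gives a bound $C_0$ in $Y_7$.

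Define the tangential norm
$$\Theta=\sum_{|\alpha|\le8}\lambda_{|\alpha|}\|Z^\alpha(v,b,\varepsilon p)\|_0 .$$
The theorem will follow from the two inequalities
$$\|U\|_X\le C_0(1+\Theta),\qquad\Theta^2+\sigma\Psi_1^2\le C_0(1+\|U\|_X).\tag{2.3}$$

### 2.3 Why the good unknowns are corrected

Differentiating $v\cdot N$ leaves a commutator in the kinematic condition and another in the continuity equation. In the energy identity both multiply the highest derivative of $q$. In [14, 15] the resulting integrals are cancelled against each other, with a separate analysis for time derivatives.

The two commutators are the normal trace and the divergence of one vector field, because $Jd_v=\nabla\cdot(Av)$. We add that field to the good unknown, after subtracting a divergence-free field that carries its roughest part. The two integrals then never appear.

## 3 Enhanced regularity of the interface

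Let $\Lambda_0=\|U\|_X+\Psi_0$. The following norms are bounded by $P(\Lambda_0)$:
$$\begin{gathered}\|(\varphi,\ J,\ J^{-1},\ \rho,\ \hat\kappa)\|_X,\qquad \|(\partial\varphi,\ \partial_3\partial\varphi,\ DU,\ LU)\|_{Y_7},\\ \big\|\big(\nabla^\varphi q,\ \nabla q,\ \varepsilon^{-1}d_v,\ \partial_3(v\cdot N),\ \partial_3(b\cdot N)\big)\big\|_{Y_7}.\end{gathered}\tag{3.1}$$
The first line follows from the formula for $\varphi$ and Lemmas A.1 and A.2(a). The second follows from
$$\nabla^\varphi q=Lb-\rho Dv,\qquad d_v=-\varepsilon\hat\kappa D(\varepsilon p),\qquad\partial_3(f\cdot N)=Jd_f-\bar\nabla\cdot(J\bar f).\tag{3.2}$$
By (1.2) and (3.1), all of Lemma A.2 applies to $cD$ and $cL$ whenever $c$ is bounded in $X$.

**Proposition 3.1.** *(a) $\Psi_{1/2}\le P(\Lambda_0)$. (b) $\Psi_0\le C_0$. (c) $\Psi_0\le P(\|U\|_X)$.*

*Proof.* For derivatives of $\psi$ of order at most three, (a) is trivial and (b) follows from (2.2). Let $W$ be a word of length $n-1$ in $Z_0,Z_1,Z_2$, with $4\le n\le8$. For $f=v,b$ put
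$$F_f=\lambda_n\big(W(f\cdot N)-f\cdot WN\big)=\lambda_n\big(Wf\cdot N+[W,f,N]\big).$$
The first expression and (3.1) give $\|\partial_3F_f\|_0\le P(\Lambda_0)$. The second expression and Lemma A.1 give the same bound for $F_f$ and $ZF_f$. On $\Sigma$,
$$\lambda_n(\partial_t+\bar v^+\cdot\bar\nabla)W\psi=F_v^+,\qquad\lambda_n\,\bar b^\pm\cdot\bar\nabla W\psi=F_b^\pm.\tag{3.3}$$
This is a linear system for $\lambda_n\nabla_{t,x'}W\psi$. Its coefficients are Lipschitz, and its determinant has modulus $|\bar b^+\times\bar b^-|\ge\delta_0/2$. The trace theorem now gives (a). Part (b) follows because the inverse matrix is bounded by $C_0$ and
$$|F_f(t)-F_f(0)|_0^2\le C\|F_f(t)-F_f(0)\|_0\,\|F_f(t)-F_f(0)\|_1\le tC_K .$$

Part (c) is needed only to make $T$ depend on $E(0)$ rather than $\widetilde E(0)$. Write $P=P(\|U\|_X)$. Solving the undifferentiated boundary conditions expresses $\nabla_{t,x'}\psi$ as a smooth function of $(v^+,b^+,b^-)$. Reflect $b^-$ into $\Omega^+$, and cut off the reciprocal of the determinant near zero. Then $\nabla_{t,x'}\psi$ is the trace of a function $\theta$ with $\|\theta\|_X\le P$.

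Apply the inequalities
$$|g|_0\le C\|g\|_1,\qquad|\bar\nabla g|_0^2\le C\|\bar\nabla^2g\|_0\|g\|_1$$
to $g=\partial_{t,x'}^\alpha\theta$, the first for $|\alpha|\le6$ and the second for $|\alpha|=6$. This bounds every term of $\Psi_0$ except $y=\varepsilon^8|\partial_t^8\psi|_0$. Hence $N,J,\bar\nabla J$ are bounded by $P$ in $Y_7$, and $\partial_t\varphi$ by $P+Cy$.

Finally, $\varepsilon^8\partial_t^8\psi$ is the trace of $g=\varepsilon^8\partial_t^7(v\cdot N)$. We have $\|g\|_0\le P$, and $\|\partial_3g\|_0\le(1+y)P$ by (3.2) and Lemma A.2(a). Thus $y^2\le C\|g\|_0(\|g\|_0+\|\partial_3g\|_0)\le(1+y)P$, which proves (c). ∎

By (b) and (2.2),
$$\|\varphi\|_X+\|(U,\ \rho,\ \hat\kappa,\ J^{-1},\ \partial\varphi)\|_{Y_7}\le C_0.\tag{3.4}$$
In particular, the coefficients of $D$ and $L$ are bounded by $C_0$ in $Y_7$.

## 4 Reduction of normal derivatives

### 4.1 Div-curl analysis

**Proposition 4.1.** $\|(v,b,\varepsilon p)\|_X\le C_0(1+\Theta)$.

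*Proof. Step 1: the curls.* We use the structure found in [13]. Take the curl of the momentum equation and of $Db-Lv=\kappa(Dp)b$. In the latter, the leading term on the right is $\kappa(D\nabla^\varphi p)\times b$. Substitute $\nabla^\varphi p=\Gamma_b\times b-\rho Dv$ to obtain
$$\rho D\Gamma_v-L\Gamma_b=R_1,\qquad\mathbb M\,D\Gamma_b-L\Gamma_v=-\kappa D(\rho Dv)\times b+R_2,$$
where $\mathbb M=I+\kappa(|b|^2I-b\otimes b)\ge I$.

The remainders are polynomials in $\varepsilon,b,\rho,\hat\kappa,DU$ and $\nabla^\varphi(U,\rho,\hat\kappa)$, so they are bounded by $C_K$ in the algebra $Y_6$. So is $\kappa D(\rho Dv)$, by Lemma A.2(c). For $\langle W\rangle\le6$, the same lemma shows that $g_f=\lambda_{|W|+1}W\Gamma_f$ satisfies
$$\rho Dg_v-Lg_b=O(1),\qquad\mathbb MDg_b-Lg_v=O(1).$$
By (1.4), $\frac d{dt}\int(\rho|g_v|^2+\mathbb Mg_b\cdot g_b)\,dV=O(1)$. Hence $\|(\Gamma_v,\Gamma_b)\|_{Y_6}\le C_0$.

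*Step 2: solving for $\partial_3$.* For $f=v,b$,
$$\begin{gathered}N\cdot\partial_3f=J(d_f-\bar\nabla\cdot\bar f),\qquad N\times\partial_3f=J(\Gamma_f-e_1\times\partial_1f-e_2\times\partial_2f),\\ \partial_3(\varepsilon p)+\varepsilon b\cdot\partial_3b=\varepsilon J(Lb_3-\rho Dv_3).\end{gathered}\tag{4.1}$$
Insert $d_b=0$ and $d_v=-\varepsilon\hat\kappa D(\varepsilon p)$, and write $U_*=(v,b,\varepsilon p)$. Apart from $J\Gamma_f$, every term has the form $c\,\partial U_*$ with $\|c\|_{Y_7}\le C_0$. On the right-hand sides, the coefficients of $\partial_3U_*$ vanish on $\partial\Omega$, so they are at most $C_0|\omega|$.

Apply $\lambda_{|W|+1}W$ with $\langle W\rangle\le6$. For nonempty $W$ the commutators are
$$\lambda_{|W|+1}\big((Wc)\,\partial U_*+[W,c,\partial U_*]\big).$$
The first term is at most $C_0$ in $L^2$ by (3.4). The second term and its time derivative are $O(1)$, by Lemma A.1 with $c\in Y_7$ and $\partial U_*\in Y_6$. By (2.2), it too is at most $C_0$.

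Since $|N|\ge1$, the left-hand sides of (4.1) determine $\partial_3U_*$ pointwise. Therefore
$$\lambda_{|W|+1}\|W\partial_3U_*\|_0\le C_0+C_0\lambda_{|W|+1}\Big(\sum_{i\le2}\|WZ_iU_*\|_0+\|\omega W\partial_3U_*\|_0\Big).$$
By (A.3), the right side involves only words with fewer letters $\partial_3$ than $W\partial_3$, and no greater length. Induction on the number of these letters finishes the proof. ∎

### 4.2 Reduction of the pressure

**Proposition 4.2.** $\|q\|_{Y_7}+\|\nabla q\|_{Y_7}\le C_0(1+\|U\|_X)$.

*Proof.* The bound on $\nabla q$ follows from (3.2), (3.4) and Lemma A.2(a). It remains to bound $\lambda_{k+1}\|\partial_t^kq\|_0$ for $k\le7$. Since $\|q-p\|_{Y_7}\le C_0$, we may use either $p$ or $q$. For $k\le2$ use (2.2). For $k\ge4$ use $\lambda_{k+1}=\varepsilon^2\lambda_k$ and $\varepsilon p\in X$.

For $k=3$ we need two mean values. By (1.2) and (1.4),
$$\int_\Sigma[\![q]\!]=0,\qquad\int_\Omega\hat\kappa\,Dp\,dV=-\varepsilon^{-2}\int_\Omega d_v\,dV=0.$$
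The first identity shows that the two traces of $\partial_t^3q$ have a common mean $m$ on $\Sigma$. Poincaré's inequality gives $\|\partial_t^3q-m\|_0\le C\|\nabla\partial_t^3q\|_0$.

Differentiate the second identity twice in time. For $j\le2$, the functions $\partial_t^jp$ and $\partial_t^j\nabla p$ are at most $C_0$ in $L^2$ by (2.2). With (3.4) this gives $|\int\hat\kappa\,\partial_t^3q\,dV|\le C_0$. Since $J\hat\kappa$ is bounded below, $|m|\le C_0(1+\|\nabla\partial_t^3q\|_0)$. ∎

### 4.3 Control of the entropy

For a nonempty word with $\langle W\rangle\le8$, put
$$\mathcal D=\lambda_{|W|}W,\qquad\eta=\mathcal D\varphi,\qquad\dot f=\mathcal Df-\eta f'.$$
Thus $\dot f$ is Alinhac's good unknown. By (3.4) and (3.1), $\|\eta\|_0\le C_0$ and $\partial_3\eta=O(1)$.

**Lemma 4.3.** *If $\|f\|_X\le C_K$ and $\mathcal L\in\{D,L\}$, then $\mathcal D\mathcal Lf=\mathcal L\dot f+O(1)$.*

*Proof.* Let $w$ be the coefficient of $\partial_3$ in $\mathcal L$. Lemma A.2(b) gives
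$$\mathcal D\mathcal Lf=\mathcal L\mathcal Df+J(\mathcal Dw)f'+O(1).$$
Since $D\varphi=v_3$ and $L\varphi=b_3$, the case $f=\varphi$ reads $\mathcal L\eta+J\mathcal Dw=O(1)$. Eliminate $\mathcal Dw$ and use $\eta\,\mathcal Lf'=O(1)$. ∎

In particular $D\dot S=O(1)$, so $\|\dot S\|_0\le C_0$ by (1.4). Hence $\|S\|_X\le C_0$. Together with Proposition 4.1, this proves the first inequality in (2.3).

## 5 Tangential estimates and the double limit

**Proposition 5.1.** $\Theta^2+\sigma\Psi_1^2\le C_0(1+\|U\|_X)$.

The terms of order at most three are covered by (2.2). In Sections 5.1–5.3 we therefore fix $\mathcal D=\lambda_nZ^\alpha$ with $4\le n=|\alpha|\le8$. Appendix B justifies the integrations by parts at the top order.

### 5.1 Corrected good unknowns

Call $r$ *regular* if $r=O(1)$ and $Zr=O(1)$. Then $Dr$ and $Lr$ are $O(1)$, and (2.2) gives $\|r\|_0\le C_0$.

**Lemma 5.2.** *For $f=v,b$ there is a field $\hat f$ such that $\hat f-\dot f$ is regular and*
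$$J\nabla^\varphi\cdot\hat f=\mathcal D(Jd_f)-\partial_3(\eta d_f)+[\partial_3,\mathcal D](f\cdot N)\quad\text{in }\Omega,\tag{5.1}$$
$$\hat f\cdot N=\mathcal D(f\cdot N)+\bar\nabla\cdot(\eta\bar f)-\eta d_f\quad\text{on }\partial\Omega.\tag{5.2}$$

*Proof.* For $g$ with values in $\mathbb R^2$, the field $\mathcal C(g)=(\partial_3g,-\bar\nabla\cdot g)$ is divergence free. Its third component vanishes on $\partial\Omega$ if $g$ does. Leibniz' rule and $Af'=(\partial_3\bar f,\ d_f-\bar\nabla\cdot\bar f)$ give
$$\mathcal D(Af)=A\dot f+G+\mathcal C(\eta\bar f)+\eta d_fe_3,\tag{5.3}$$
$$\bar G=[\mathcal D,J,\bar f]+([\mathcal D,\partial_3]\varphi)\bar f,\qquad G_3=-[\mathcal D,\bar\nabla\varphi,\bar f].$$

The term $([\mathcal D,\partial_3]\varphi)\bar f$ is regular, because it contains at most $n-1$ tangential derivatives of $J\in X$. The other terms of $G$ are $O(1)$ by (A.2). Their $Z$-derivatives are sums of products $\lambda_nW_1c\,W_2\bar f$, where $c\in\{J,\bar\nabla\varphi\}$ and the words are nonempty with total length $n+1$. If $|W_2|\ge2$, Lemma A.1 applies to $c$ and $Z\bar f$, both in $Y_7$. If $|W_2|=1$ and $c=J$, use $J\in X$.

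So $G$ is regular except for finitely many terms of the form
$$-(g\cdot\bar\nabla\xi)e_3,\qquad\xi=\lambda_nW_1\varphi,\quad|W_1|=n-1,\quad g=Z\bar f.$$
For each of them set
$$\tilde\xi=\chi(x_3)\,e^{-|x_3|\langle\bar\nabla\rangle}(\xi|_\Sigma),\qquad\zeta=\xi-\tilde\xi .$$
Then $\zeta=0$ on $\partial\Omega$, and $\|\tilde\xi\|_2+\|\partial_t\tilde\xi\|_1\le C\Psi_{1/2}$ by Plancherel's theorem. Thus $\zeta$, $\partial_3\zeta$ and $\bar\nabla\tilde\xi$ are regular. It follows that
$$-(g\cdot\bar\nabla\xi)e_3-\mathcal C(\zeta g)=\big(-\partial_3(\zeta g),\ \zeta\,\bar\nabla\cdot g-g\cdot\bar\nabla\tilde\xi\big)$$
is regular. Indeed, $g$ and $\partial g$ are bounded, and $\|\zeta\,Z\nabla g\|_0\le C\|\zeta\|_1\|Z\nabla g\|_1$.

Define $\hat f=\dot f+A^{-1}\big(G-\sum\mathcal C(\zeta g)\big)$. Since $A^{-1}$ is Lipschitz, $\hat f-\dot f$ is regular. By (5.3),
$$A\hat f=\mathcal D(Af)-\mathcal C\Big(\eta\bar f+\sum\zeta g\Big)-\eta d_fe_3 .$$
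The divergence of this identity is (5.1), and its third component on $\partial\Omega$ is (5.2). ∎

Set
$$\mathbf V=\hat v,\qquad\mathbf B=\hat b,\qquad\mathbf Q=\dot q,\qquad\mathbf P=\mathbf Q-b\cdot\mathbf B,\qquad\mathbf C=\mathbf B-\kappa\mathbf Pb.$$
The difference $\mathbf P-\dot p=\frac12[\mathcal D,b,b]-b\cdot(\hat b-\dot b)$ is regular, by the argument just used for $[\mathcal D,J,\bar f]$.

Let $\nu=\varepsilon$ if $\mathcal D=\lambda_n\partial_t^n$, and $\nu=1$ otherwise. Since $\varepsilon q\in X$ and $\nabla q\in Y_7$, the quantities $\mathbf V,\mathbf B,\mathbf C,\nu\mathbf P,\nu\mathbf Q$ are all $O(1)$.

**Lemma 5.3.** *In $\Omega$,*
$$\begin{gathered}\rho D\mathbf V-L\mathbf B+\nabla^\varphi\mathbf Q=O(1),\qquad D\mathbf C-L\mathbf V=O(1),\\ \kappa D\mathbf P+\nabla^\varphi\cdot\mathbf V=O(\nu),\qquad\nabla^\varphi\cdot\mathbf B=O(\nu).\end{gathered}\tag{5.4}$$
*On the walls $\mathbf V_3=\mathbf B_3=0$, and on $\Sigma$*
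$$\mathbf V\cdot N=\partial_t\eta+\bar\nabla\cdot(\eta\bar v)-\eta d_v,\qquad\mathbf B\cdot N=\bar\nabla\cdot(\eta\bar b).\tag{5.5}$$

*Proof.* Apply $\mathcal D$ to $\partial_3q=Jq'$ and to $\partial_i^\varphi q=\partial_iq-q'\partial_i\varphi$, $i=1,2$. The functions $q'$, $\partial_3q$ and $\partial\varphi$ are bounded in $Y_7$. Hence $[\mathcal D,\partial_3](q,\varphi)=O(1)$ and $\eta\nabla q'=O(1)$, and (A.2) gives
$$\mathcal Dq'=\mathbf Q'+O(1),\qquad\mathcal D\partial_i^\varphi q=\partial_i\mathbf Q-\partial_i\varphi\,\mathcal Dq'+O(1).$$
That is, $\mathcal D\nabla^\varphi q=\nabla^\varphi\mathbf Q+O(1)$. With Lemma 4.3 and (A.2), this proves the first equation.

For $c$ bounded in $X$, the same two results applied to $\varepsilon p$ give
$$\mathcal D(c\kappa Dp)=\varepsilon\,\mathcal D\big(c\hat\kappa\,D(\varepsilon p)\big)=c\kappa D\mathbf P+O(\varepsilon).$$
Taking $c=b$ in $Db-Lv=\kappa(Dp)b$ proves the second equation. Taking $c=J$ and using (5.1) proves the last two. Here $\partial_3(\eta d_v)=O(\varepsilon)$ and $[\partial_3,\mathcal D](f\cdot N)=O(1)$ by (3.1), and the latter term vanishes unless $\mathcal D$ contains $Z_3$.

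The boundary conditions follow from (5.2) and (1.2). If $\mathcal D$ contains $Z_3$, then $\eta=0$ on $\Sigma$ and both sides of (5.5) vanish. ∎

### 5.2 Energy and cross-helicity

Let
$$\mathfrak e=\tfrac12\big(\rho|\mathbf V|^2+|\mathbf B|^2+\kappa\mathbf P^2\big),\qquad\mathfrak h=\rho\,\mathbf V\cdot\mathbf C.$$
The Cauchy–Schwarz inequality gives $|\mathfrak h|\le a\,\mathfrak e$. Write $\simeq$ for equality up to a function bounded by $C_K$ in $L^1(\Omega)$. From (5.4) and $\mathbf Q=\mathbf P+b\cdot\mathbf B$,
$$\begin{aligned}D\mathfrak e&\simeq\mathbf V\cdot(L\mathbf B-\nabla^\varphi\mathbf Q)+\mathbf B\cdot L\mathbf V+\kappa\mathbf Q\,D\mathbf P\simeq L(\mathbf V\cdot\mathbf B)-\nabla^\varphi\cdot(\mathbf Q\mathbf V),\\ D\mathfrak h&\simeq\rho\mathbf V\cdot L\mathbf V+\mathbf B\cdot(L\mathbf B-\nabla^\varphi\mathbf Q)+\kappa\mathbf P\,L\mathbf P\simeq L\mathfrak e-\nabla^\varphi\cdot(\mathbf Q\mathbf B).\end{aligned}\tag{5.6}$$

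Following [11], define $\mu^\pm$ on $\Sigma$ by $[\![\bar v-\mu\bar b]\!]=0$. Cramer's rule and (1.3) give $a|\mu|\le1-\delta_0/2$. Extend $\mu^\pm$ to $\Omega^\pm$ so that $a\mu$ is independent of $x_3$. Then the space-time derivatives of $\mu$ up to order two are bounded by $C_K$, and
$$\mathfrak e-\mu\mathfrak h\ge\tfrac12\delta_0\,\mathfrak e.$$

Let $\bar u$ be the common trace of $\bar v^\pm-\mu^\pm\bar b^\pm$, and put $D_\Sigma=\partial_t+\bar u\cdot\bar\nabla$. By (5.5),
$$(\mathbf V-\mu\mathbf B)\cdot N=D_\Sigma\eta+\gamma\eta,\qquad\gamma=\bar\nabla\cdot\bar v-\mu\bar\nabla\cdot\bar b-d_v.$$
The function $\gamma$ is defined in all of $\Omega$ and is Lipschitz in $(t,x)$. Integrating (5.6) by means of (1.4) gives
$$\frac d{dt}\int_\Omega(\mathfrak e-\mu\mathfrak h)\,dV=\int_\Sigma[\![\mathbf Q]\!]\,D_\Sigma\eta+\mathcal R+O(1),\tag{5.7}$$
$$\mathcal R=\int_\Sigma[\![\gamma\mathbf Q]\!]\,\eta-\int_\Omega\mathbf Q\,\mathbf B\cdot\nabla^\varphi\mu\,dV.$$

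### 5.3 The two remaining terms

**The jump of the pressure.** If $\mathcal D$ contains $Z_3$, all integrals over $\Sigma$ vanish. Otherwise (1.2) gives
$$[\![\mathbf Q]\!]=\sigma\bar\nabla\cdot(\mathcal A\bar\nabla\eta+r)-[\![q']\!]\eta .$$
Here $\mathcal A\ge C_0^{-1}I$ is the Hessian of $z\mapsto\sqrt{1+|z|^2}$ at $\bar\nabla\psi$. By the chain rule, $r$ and $\partial_{t,x'}r$ are sums of bounded multiples of
$$\lambda_n\prod_{i=1}^m\partial_{t,x'}^{k_i}\bar\nabla\psi,\qquad m\ge2,\quad k_1\ge\dots\ge k_m\ge1,\quad\sum k_i\le n+1.$$
We have $\sqrt\sigma\,|\partial^{k_1}\bar\nabla\psi|_0\le CK/\lambda_{k_1}$. For $i\ge2$ we have $k_i\le4$, so $|\partial^{k_i}\bar\nabla\psi|_{L^\infty}\le CK/\lambda_{k_i+2}$. No power of $\varepsilon$ is lost, because
$$(k_1-4)_++\sum_{i\ge2}(k_i-2)_+\le n-4 .$$
For $k_1\ge4$ this follows from $(k_i-2)_+\le k_i-1$. For $k_1\le3$ the left side is the number $j$ of indices $i\ge2$ with $k_i=3$, and $j\ge1$ forces $n+1\ge3j+3$.

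Hence $\sqrt\sigma\,|(r,\partial_{t,x'}r)|_0\le C_K$, and $\sqrt\sigma\,|r|_0\le C_0$ by (2.2). The coefficients $\mathcal A,\bar u,q'$ are Lipschitz in $(t,x')$, so integration by parts gives
$$\int_\Sigma[\![\mathbf Q]\!]D_\Sigma\eta=-\frac d{dt}\int_\Sigma\Big(\frac\sigma2\mathcal A\bar\nabla\eta\cdot\bar\nabla\eta+\sigma r\cdot\bar\nabla\eta+\frac12[\![q']\!]\eta^2\Big)+O(1).\tag{5.8}$$
Proposition 3.1(b) and (2.2) give $|\eta|_0+|q'|_{L^\infty}\le C_0$. The integral being differentiated is therefore at least $C_0^{-1}\sigma|\bar\nabla\eta|_0^2-C_0$.

**The remainder $\mathcal R$.** We claim that
$$\int_0^t\mathcal R\le C_0\big(1+\|U(t)\|_X\big).\tag{5.9}$$
Write $\mathcal Dq=Z_i\Pi$, where $\Pi$ is $\lambda_n$ times a tangential derivative of $q$ of order $n-1$. Choose $i\ne0$ if possible. Proposition 4.2 gives $\|\Pi\|_1\le C_0(1+\|U\|_X)$.

If $i\ne0$, then $\mathbf Q=O(1)$. On $\Sigma$, either $\eta=0$ (when $i=3$), or $|\mathbf Q|_{-1/2}+|\eta|_{1/2}\le C_K$. Thus $\mathcal R=O(1)$.

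If $\mathcal D=\lambda_n\partial_t^n$, we know only that $\mathbf Q=O(1/\varepsilon)$. For $\phi\in H^1(\Omega)$ define
$$\ell(\phi)=\int_\Sigma[\![\gamma\phi]\!]\,\eta-\int_\Omega\big(\kappa\mathbf P\gamma+\mathbf C\cdot\nabla^\varphi\mu\big)\phi\,dV.$$
Since $\kappa\mathbf P\mathbf Q\simeq0$ and $\mathbf Q=\partial_t\Pi-\eta q'$, we have $\mathcal R=\ell(\partial_t\Pi)+O(1)$.

Let $\phi$ be independent of time. Use (1.4), (5.4), (5.5) and $|\bar\nabla\eta|_{-1/2}\le C_K$. Up to errors bounded by $C_K\|\phi\|_1$,
$$\frac d{dt}\int_\Omega\kappa\mathbf P\gamma\phi\,dV=-\int_\Omega\gamma\phi\,\nabla^\varphi\cdot\mathbf V\,dV=\int_\Sigma[\![\gamma\phi\,\mathbf V\cdot N]\!]=\frac d{dt}\int_\Sigma[\![\gamma\phi]\!]\,\eta,$$
$$\frac d{dt}\int_\Omega\phi\,\mathbf C\cdot\nabla^\varphi\mu\,dV=-\int_\Omega\mathbf V\cdot L(\phi\nabla^\varphi\mu)\,dV=0.$$
So $\partial_t\ell$ is bounded by $C_K$ in the dual of $H^1(\Omega)$, and $\ell$ is bounded there by $C_0$, by (2.2). Therefore $\mathcal R=\frac d{dt}\ell(\Pi)+O(1)$, which gives (5.9).

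*Proof of Proposition 5.1.* Integrate (5.7) in time and use (5.8) and (5.9):
$$\|(\mathbf V,\mathbf B,\varepsilon\mathbf P)\|_0^2+\sigma|\bar\nabla\eta|_0^2\le C_0(1+\|U\|_X).$$
The vector $\mathcal D(v,b,\varepsilon p)$ differs from $(\mathbf V,\mathbf B,\varepsilon\mathbf P)$ by $\eta\,(v,b,\varepsilon p)'$ and by regular terms. All of these are at most $C_0$ in $L^2$. Sum over $\mathcal D$ and use $\Psi_0\le C_0$. ∎

### 5.4 Incompressible and zero-surface-tension limits

*Proof of Theorem 1.2.* Both inequalities in (2.3) are now proved. Together they give $\Theta^2\le C_0(1+\Theta)$, and hence $\|U\|_X+\sqrt\sigma\,\Psi_1\le C_0$. Propositions 3.1 and 4.2 bound the remaining terms of $\Lambda$.

Thus $\Lambda\le K$ on $[0,T]$ implies $\Lambda\le C_0$ there, provided $T$ is small in terms of $K$. Choose $K=1+\Lambda(0)+C_0$. By continuity, $\Lambda\le C_0$ on $[0,T]$ for as long as the solution exists.

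By (2.1) and Proposition 3.1(a),(c), $\Lambda(0)\le P(E(0))$. So $T$ can be chosen in terms of $M$ and $\delta_0$. By (2.1) and (3.1), $\widetilde E\le P(\Lambda)\le P(E(0))$. Finally, (1.3) keeps $|[\![\bar v]\!]|$ positive. Theorem 1.1 therefore continues the solution to time $T$, in steps of a fixed length depending on $\sigma$. ∎

*Proof of Corollary 1.3.* The initial pressures are bounded, so $a-\sqrt{\varrho(0,S)}\to0$ uniformly at $t=0$. Hence (1.3) eventually holds with $\delta_0$, and Theorem 1.2 applies. It bounds $(\psi,v,b,S,q)$ in $H^{4.5}\times(H^4)^4$, and its time derivative in $H^{3.5}\times(H^3)^4$. Weak-$*$ compactness and the Arzelà–Ascoli theorem give the stated convergence. The quantities $\kappa Dp$, $\rho-\varrho(0,S)$ and $[\![q]\!]$ tend to zero uniformly, so we can pass to the limit in (1.1)–(1.2). ∎

### 5.5 Double limits in two dimensions

Regard a planar flow as a flow independent of $x_2$ with $v_2=b_2=0$. In quantitative form, the stability condition of [8, 15] is
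$$|y^+|+|y^-|\ge(1+\delta)\,|[\![v_1]\!]|,\qquad|[\![v_1]\!]|\ge\delta,\qquad\text{where }y^\pm=b_1^\pm/a^\pm .$$
Our estimates used (1.3) twice: to solve the boundary conditions for the derivatives of $\psi$, and to construct $\mu$. The system (3.3) can still be solved, since $(b_1^+)^2+(b_1^-)^2$ is bounded below. For $\mu$, take
$$a^\pm\mu^\pm=\pm\frac{m^\pm[\![v_1]\!]}{m^+y^++m^-y^-},\qquad m^\pm=\frac{y^\pm}{\sqrt{(y^\pm)^2+\delta^4/16}}.$$
Then $[\![v_1-\mu b_1]\!]=0$. Since $m^\pm y^\pm\ge|y^\pm|-\delta^2/4$, the denominator is at least $(1+\delta/2)|[\![v_1]\!]|$. Hence $\mu$ is a smooth function of the traces, and $a|\mu|\le(1+\delta/2)^{-1}$. The rest of the proof is unchanged.

## Appendix A. Weighted Sobolev inequalities

**Lemma A.1.** *Let $m_1,m_2\in\{6,7\}$. Let $W_1,W_2$ be nonempty words with $\langle W_i\rangle\le m_i$ and $\langle W_1\rangle+\langle W_2\rangle\le m_1+m_2-5$. Then*
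$$\lambda_{|W_1|+|W_2|}\|W_1f_1\,W_2f_2\|_0\le C\|f_1\|_{Y_{m_1}}\|f_2\|_{Y_{m_2}}.\tag{A.1}$$
*Consequently $X,Y_7,Y_6$ are algebras, and $\|F(f)\|_X\le P(\|f\|_X)$ for $F$ bounded in $C^8$. For $1\le\langle W\rangle\le8$,*
$$\lambda_{|W|}\|[W,f,g]\|_0\le C\|f\|_{Y_7}\|g\|_{Y_7},\qquad\lambda_{|W|}\|[W,f]g\|_0\le C\|f\|_X\|g\|_{Y_7}.\tag{A.2}$$

*Proof.* The integers $\lfloor(m_i-\langle W_i\rangle)/2\rfloor$ have sum at least two. So there are integers $s_i\ge0$ with $s_1+s_2=2$ and $\langle W_i\rangle+2s_i\le m_i$. Put $r_i=|W_i|+s_i-3$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
$$\|W_1f_1\,W_2f_2\|_0\le C\prod_i\|W_if_i\|_{s_i}\le C\varepsilon^{-2(r_1)_+-2(r_2)_+}\prod_i\|f_i\|_{Y_{m_i}}.$$
Since $r_1+r_2=|W_1|+|W_2|-4$, this proves (A.1) unless $r_1r_2<0$. Suppose, say, that $r_1<0<r_2$. Then $s_1\le1$, and we replace $(s_1,s_2)$ by $(s_1+1,s_2-1)$. The new pair is admissible, because $|W_1|+s_1+1\le3$ implies $\langle W_1\rangle+2(s_1+1)\le6$. After at most two such steps, $r_1r_2\ge0$.

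The algebra property and (A.2) follow from Leibniz' rule, with any undifferentiated factor placed in $L^\infty$. In the chain rule for $WF(f)$, factors with at most two derivatives are bounded. There are at most two other factors, and (A.1) applies to them. ∎

Moving $\omega$ to the right with $\omega Z_3=(Z_3-\omega')\omega$, until it meets a letter $\partial_3$, shows the following.

> **(A.3)** If $W$ contains $\partial_3$, then $\omega W$ is a combination, with smooth coefficients, of words that are no longer than $W$ and contain fewer letters $\partial_3$.

**Lemma A.2.** *Let $\mathcal L=\sum_{i\le2}u_iZ_i+w\partial_3$ with $w=0$ on $\partial\Omega$. Put $\beta=\|u\|_X+\|w\|_{Y_7}+\|\partial_3Zw\|_{L^\infty}$.*

*(a) $\|\mathcal Lf\|_{Y_7}\le C\|(u,w)\|_{Y_7}\|f\|_X$.*

*(b) $\lambda_{|W|}\|[W,\mathcal L]f-(Ww)\partial_3f\|_0\le C\beta\|f\|_X$ for $1\le\langle W\rangle\le8$.*

*(c) $\lambda_{|W|+1}\|[W,\mathcal L]f\|_0\le C\beta\|f\|_{Y_6}$ for $\langle W\rangle\le6$. Moreover, $\varepsilon^2\|\mathcal Lf\|_{Y_6}\le C\beta\|f\|_{Y_7}$.*

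*Proof.* The terms containing $u_i$ are covered by Lemma A.1. For the others, note that $|w|\le C\|w\|_{Y_7}|\omega|$ and $|Zw|\le C\beta|\omega|$. Expand $W(w\partial_3f)$ into products $W_1w\,W_2\partial_3f$.

For (a), use (A.3) if $W_1$ is empty, and $\partial_3f\in L^\infty$ if $W_2$ is empty. Otherwise use (A.1) with $w\in Y_7$ and $\partial_3f\in Y_6$.

For (b) and (c), write
$$[W,w\partial_3]f=w[W,\partial_3]f+\sum_{|W_1|\ge1}W_1w\,W_2\partial_3f.$$
By (A.3), the first term and the terms with $W_1=Z$ are bounded pointwise by $C\beta\sum|W'f|$. The sum runs over words with $|W'|\le|W|$ and $\langle W'\rangle\le\langle W\rangle$. In all other terms $\langle W_2\rangle\le\langle W\rangle-2$.

In (b), the term with $W_2$ empty has been subtracted, and (A.1) applies to $w\in Y_7$ and $\partial_3f\in Y_6$. In (c), apply (A.1) to $w\in Y_7$ and $f\in Y_6$ with the words $W_1$ and $W_2\partial_3$. The last assertion follows from this commutator bound, from $|\mathcal LWf|\le C\beta\sum_i|Z_iWf|$, and from $\varepsilon^2\lambda_n\le\lambda_{n+1}$. ∎

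## Appendix B. Integration by parts at the top order

At the top order the differentiated equations hold in the sense of distributions. For fixed $\varepsilon,\sigma>0$, their energy identities are obtained by conormal mollification, as in [9].

Let $\mathcal S_h$ be the average of $\exp(h\,y\cdot Z)$ against a mollifier in $y\in\mathbb R^4$. Friedrichs' lemma states that if $c,Zc\in L^\infty$ and $g\in L^2$, then $[\mathcal S_h,c]g$ and its $Z$-derivatives tend to zero in $L^2$, locally in time. Likewise $[\mathcal S_h,\partial_3]g\to0$ in $L^2$ if $\partial_3g$ is a sum of $L^2$ functions and their $Z$-derivatives. The first statement suffices for the curls and the entropy, whose equations contain only conormal derivatives.

In Section 5, apply $\mathcal S_h$ to $A\mathbf V$, $A\mathbf B$, $\mathbf Q$, $\Pi$ and $\eta$. By (5.4), the second statement applies to $\mathbf Q$, $\mathbf V\cdot N$ and $\mathbf B\cdot N$. So the new errors in (5.4) tend to zero in $L^2$.

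On $\Sigma$ we have $\bar\nabla\eta\in L^2$, because $\sigma>0$. Hence the new errors in (5.5), in $r$ and in $[\![q']\!]\eta$ tend to zero in $H^1_{t,x'}$. They are paired with $\mathbf Q$, $\bar\nabla D_\Sigma\eta$ and $D_\Sigma\eta$ respectively, which are bounded in $H^{-1}_{t,x'}$. The energy inequality therefore holds in distributions in time. It can be integrated from $t=0$ because the energy is continuous.
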